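\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Cross}{\textup{Cross}}
\newcommand{\Var}{\textup{Var}}
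\newcommand{\okappa}{\overline{\kappa}}

\begin{document}

\title[The Gaussian phase transition without FKG: a short proof]{A short proof of the phase transition for planar Gaussian percolation without FKG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muirhead, Rivera and Vanneuville proved that the excursion sets $\{f\ge-\ell\}$ of a smooth stationary planar Gaussian field have critical level $\ell=0$, under symmetry and mild decay assumptions that allow correlations of both signs. We give a short, self-contained proof. It has two steps: (i) the threshold of a crossing event, once averaged over translations, concentrates by stationarity and hypercontractivity alone; (ii) if long paths were likely above a positive height, they would have to pass through a bounded number of discs of bounded size, which the pigeonhole principle rules out. The argument needs no smoothness, non-degeneracy, isotropy or reflection symmetry, and it controls off-critical crossing probabilities at every scale.
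\end{abstract}

\keywords{Percolation; Gaussian fields; phase transition}
\subjclass[2020]{60K35; 60G60}
\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Muirhead, Rivera and Vanneuville \cite{MRV} that planar Gaussian percolation has its phase transition at the zero level, whether or not the FKG inequality holds. From the literature we take only two classical Gaussian facts (the interpolation formula for the variance, and hypercontractivity) and two elementary facts about crossings of a rectangle.

\subsection{Excursion sets of planar Gaussian fields}

Let $f$ be a stationary centred Gaussian field on $\R^2$, and write
\[ \kappa(x)=\E[f(0)f(x)] \qquad\text{and}\qquad \okappa(r)=\sup_{|x|\ge r}|\kappa(x)| . \]
Since $f$ and $-f$ have the same law, one expects an unbounded component of $\{f\ge-\ell\}$ to appear exactly as $\ell$ passes through $0$.

The first results in this direction assumed $\kappa\ge0$, which is the condition for the FKG inequality \cite{Pitt}. In that setting Alexander \cite{Al} proved that level lines are bounded. With fast decay of correlations in addition, Beffara and Gayet \cite{BG} proved Russo--Seymour--Welsh (RSW) estimates, and the critical level was identified in \cite{RV,MV,Ri}. Positivity and fast decay were both removed in \cite{MRV}; see \cite{Be} for a survey. Later work without FKG includes a sprinkled decoupling inequality \cite{Mu} and a non-coexistence theorem in the half-plane \cite{KK}. These do not locate the critical level, and we know of no other proof of the theorem of \cite{MRV}.

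\subsection{The critical level is zero}

We work throughout under the following conditions.

\begin{assumption}\label{a:main}
The stationary centred Gaussian field $f$ satisfies:
\begin{itemize}
\item (Continuity) $f$ is almost surely continuous;
\item (Symmetry) the law of $f$ is invariant under rotation by $\pi/2$;
\item (Decay) $\okappa(r)\to0$ as $r\to\infty$.
\end{itemize}
\end{assumption}

\begin{theorem}[The phase transition]\label{t:main}
Let $f$ satisfy Assumption \ref{a:main}.
\begin{itemize}
\item If $\ell<0$, then almost surely every connected component of $\{f\ge-\ell\}$ is bounded. Hence the level lines at any non-zero level are almost surely bounded.
\item If $\ell>0$ and
\begin{equation}\label{e:decay}
|\kappa(x)|(\log\log|x|)^2\to0\qquad\text{as }|x|\to\infty,
\end{equation}
then almost surely $\{f\ge-\ell\}$ has exactly one unbounded connected component.
\end{itemize}
\end{theorem}

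\begin{remark}
Theorem \ref{t:main} contains \cite[Theorem 1.3]{MRV}. There the field is also required to be $C^3$, non-degenerate and invariant under reflections in the axes. For the second item it is further required to be isotropic and to satisfy \eqref{e:decay} with exponent $2+\delta$ for some $\delta>0$. Whether smoothness and isotropy could be removed was asked in \cite[Section 1.5]{MRV}.
\end{remark}

\begin{example}
The random plane wave has $\kappa(x)=J_0(|x|)$, where $J_0$ is the Bessel function. This kernel oscillates and is $O(|x|^{-1/2})$, so both items apply.
\end{example}

\subsection{Crossing probabilities at all scales}

Let $\Cross_\ell(a,b)$ be the event that a path in $\{f>-\ell\}\cap([0,a]\times[0,b])$ joins the left and right sides of the rectangle. The strict inequality is a convenience and does not affect the next statement.

\begin{theorem}[Sharpness]\label{t:sharp}
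Let $f$ satisfy Assumption \ref{a:main}, and let $\ell<0$ and $a>0$. There are $c_1,c_2>0$ such that, for all $R\ge1$,
\[ \prob[\Cross_\ell(R,aR)]\le c_1\exp\Big(-c_2\sqrt{\min\{\log R,\,1/\okappa(\sqrt R)\}}\Big). \]
\end{theorem}

This is the bound of \cite[Theorem 1.7]{MRV}, where it is proved for isotropic fields with a quantitative decay condition. Without those two hypotheses, convergence to zero was obtained there along a subsequence of scales.

\subsection{The strategy and its sources}\label{ss:strategy}

The proof in \cite{MRV} has three parts:
\begin{enumerate}
\item[(a)] Stratified Morse theory attaches to each crossing event a saddle point at which the crossing appears. Hypercontractivity gives a sharp threshold if the law of this point is spread out.
\item[(b)] This law is shown to be spread out, by a Burton--Keane argument in the bulk and a study of half-plane nodal lines at the boundary. Isotropy supplies a rate.
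\item[(c)] The threshold is located using Tassion's RSW theory \cite{Tas} and a quantitative refinement of it by K\"ohler-Schindler.
\end{enumerate}
From \cite{MRV} we keep the plan of proving a sharp threshold first, and then gluing paths by small changes of level and the union bound. We also keep the hypercontractive computation in (a), which goes back to Chatterjee \cite{Ch} and Tanguy \cite{Tan} and is reproved in Lemma \ref{l:conc}. The remaining work is replaced by two arguments.

\subsubsection{Averaging instead of delocalisation}
We average the threshold over the translates of the event by vectors of length at most $w$. The expected gradient of the average is spread out simply because the field is stationary. This removes the Morse theory and all of (b). In exchange, paths may be displaced by a distance of order $w$.

Such averaging was introduced in first passage percolation by Benjamini, Kalai and Schramm \cite{BKS}; see also \cite{AZ}. In percolation, sharp thresholds have been derived from translation invariance on a torus in \cite{BR,Ri}, and by comparing translates of a crossing event in \cite{DRT}.

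\subsubsection{Bottlenecks instead of RSW theory}
Suppose that at some scale long paths above a positive height are not rare, and that they must visit a few given discs. Then two of the discs are joined with probability bounded below. By the sharp threshold and the symmetry $f\to-f$, copies of this connection form a square grid on which $f$ is negative, with small gaps at the vertices. At the next scale long paths must use the gaps. So the property propagates, and neither the number nor the size of the discs grows. If this went on for ever, the pigeonhole principle would glue two crossings of slightly shifted squares, and this leads to a contradiction.

Propagating a connection through consecutive bad scales, and closing it at the last good one, is the scheme of the RSW theorem of K\"ohler-Schindler and Tassion \cite{KT} for positively associated models. Adapting it to the present setting was proposed in \cite[Section~1.5]{MRV}. Bottlenecks play the role of their quasi-crossings, and we use none of their results.

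\subsection{What remains open}
Like that of \cite{MRV}, our argument changes the level, so it says nothing about $\ell=0$. We also do not know whether \eqref{e:decay} is needed.

\subsection{Outline}
Section \ref{s:proof} states two propositions and deduces the theorems from them. They are proved in Sections \ref{s:conc} and \ref{s:bottle}.

\section{Proof of the main results}\label{s:proof}

The case $f\equiv0$ being trivial, we normalise $\kappa(0)=1$. We write $B(x,r)$ for the closed Euclidean disc and $B(r)=B(0,r)$.

\subsection{Families of paths and their thresholds}

A \emph{family} is a set $\calA$ of continuous paths, all lying in one bounded subset of $\R^2$. If $\calA$ is non-empty, its \emph{threshold} is
\[ T_\calA(u)=\sup_{\gamma\in\calA}\ \min_{x\in\gamma}u(x),\qquad u\in C(\R^2). \]
This functional is non-decreasing, satisfies $T_\calA(u+c)=T_\calA(u)+c$ for constants $c$, and is continuous under locally uniform convergence.

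Let $\calA^{>t}=\{T_\calA(f)>t\}$ be the event that some path of $\calA$ lies in $\{f>t\}$, and let $\calA^{<t}$ be the event that some path of $\calA$ lies in $\{f<t\}$. Then $\prob[\calA^{>t}]=\prob[\calA^{<-t}]$, and this probability does not change if $\calA$ is translated or rotated by $\pi/2$. If $\calH(a,b)$ is the family of left-right crossings of $[0,a]\times[0,b]$, then $\Cross_\ell(a,b)=\calH(a,b)^{>-\ell}$.

We use two standard facts about a closed rectangle.
\begin{enumerate}
\item[(T1)] Every left-right crossing meets every top-bottom crossing.
\item[(T2)] If two open sets cover the rectangle, then the first contains a left-right crossing or the second contains a top-bottom crossing.
\end{enumerate}
The second is the Hex theorem \cite{Ga} on a sufficiently fine mesh. Applied to $\{f>-\ell\}$ and $\{f<\ell'\}$, it gives
\begin{equation}\label{e:dual}
\prob[\Cross_\ell(a,b)]+\prob[\Cross_{\ell'}(b,a)]\ge1\qquad\text{whenever }\ell+\ell'>0 .
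\end{equation}

\subsection{Every family has a sharp threshold, up to translation}

For $w>1$ define
\[ \calA[w]=\{\gamma+z:\gamma\in\calA,\ |z|\le w\}\qquad\text{and}\qquad s(w)=\Big(\okappa(w^{2/3})+\frac{36}{\log w}\Big)^{1/2}. \]
Note that $s(w)\to0$ as $w\to\infty$.

\begin{proposition}\label{p:sharp}
For every family $\calA$ and all $w\ge2^{24}$, $t\in\R$ and $\eps>0$,
\[ \prob\big[\calA^{>t}\big]\,\Big(1-\prob\big[\calA[w]^{>t-\eps}\big]\Big)\le4e^{-\eps/s(w)} . \]
\end{proposition}

Thus an event of probability bounded below becomes very likely once we lower the height slightly and allow a large translation. The bound is uniform in $\calA$; in particular $w$ need not grow with the size of the paths.

\subsection{Long paths above a positive height are rare}

Let $R_j=1000^j$, and let $\calD(R)$ be the family of paths in $B(3R)$ whose endpoints are at distance at least $R$. For fixed $\eps>0$ put
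\[ p_j=\prob\big[\calD(R_j)^{>2\eps}\big]. \]

\begin{proposition}\label{p:rare}
For every $\eps>0$, $p_j\to0$ as $j\to\infty$.
\end{proposition}

\subsection{From rare paths to the phase transition}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Put $\eps=-\ell/3$, and let $\calA_j$ be the family of paths in $B(2R_j)$ with endpoints at distance at least $R_j$. Then $\calA_j[R_j]\subset\calD(R_j)$, and $p_j\le1/2$ for large $j$ by Proposition \ref{p:rare}. So Proposition \ref{p:sharp} gives, for large $j$,
\[ \prob\big[\calA_j^{>3\eps}\big]\le8e^{-\eps/s(R_j)} . \]
Let $R_j\le R<R_{j+1}$. A left-right crossing of $[0,R]\times[0,aR]$ starts within distance $R_j$ of a point $(0,mR_j)$, for some integer $0\le m\le1000a$. Stopped when it is at distance $R_j$ from its starting point, it belongs to $\calA_j+(0,mR_j)$. Hence
\[ \prob[\Cross_\ell(R,aR)]\le8(1000a+1)e^{-\eps/s(R_j)} . \]
For large $R$ we have $s(R_j)^2\le\okappa(\sqrt R)+72/\log R$, which gives the bound. Bounded values of $R$ are absorbed in $c_1$.
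\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{The case $\ell<0$.} Put $\eps=-\ell/3$. If $\{f\ge-\ell\}$ has an unbounded component, so does the open set $\{f>2\eps\}$, whose components are path-connected. Then $\calD(R_j)^{>2\eps}$ occurs for all large $j$, which has probability zero by Proposition \ref{p:rare} and Fatou's lemma. The statement on level lines follows by applying this to $f$ and $-f$.

\smallskip
\emph{The case $\ell>0$.} By \eqref{e:dual}, Theorem \ref{t:sharp} and \eqref{e:decay}, for $R=2^n$ with $n$ large,
\[ 1-\prob[\Cross_\ell(4R,R)]\le\prob[\Cross_{-\ell/2}(R,4R)]\le n^{-2}. \]
By the Borel--Cantelli lemma, almost surely for all large $n$ the following five rectangles are crossed lengthwise in $\{f>-\ell\}$: the rectangle $[0,4R]\times[0,R]$, and the four rotations of $[-2R,2R]\times[R,2R]$ by multiples of $\pi/2$.

By (T1), the last four crossings form a connected ring that separates $(-R,R)^2$ from infinity, and the first crossing joins the $n$-th ring to the $(n+1)$-th. So all large rings lie in one unbounded component of $\{f\ge-\ell\}$. Any unbounded connected set meets all sufficiently large rings, so there is no other.
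\end{proof}

\section{Averaged thresholds concentrate}\label{s:conc}

In this section we prove Proposition \ref{p:sharp}. Fix $w\ge2^{24}$, and write $s=s(w)$ and $r=\lceil w^{2/3}\rceil$. The \emph{tiles} are the squares $rq+[0,r)^2$ with $q\in\Z^2$. We write $Q\sim Q'$ if the closures of two tiles intersect. Each tile is in this relation with nine tiles, and is at distance at least $r$ from all the others.

\subsection{A concentration estimate in finite dimension}

Let $X$ be a centred Gaussian vector, possibly degenerate, with covariance $K$. For $\rho\in[0,1]$ let $X_\rho=\rho X+\sqrt{1-\rho^2}\,X'$, where $X'$ is an independent copy of $X$. We use the following two results, both of which reduce to the standard Gaussian case by a linear map.
\begin{itemize}
\item (Interpolation; see \cite[Lemma 3.3]{Ch}.) If $g$ is smooth, and $g$ and $\nabla g$ grow at most exponentially, then
\begin{equation}\label{e:interp}
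\Var\, g(X)=\int_0^1\sum_{x,y}K(x,y)\,\E[\partial_xg(X)\,\partial_yg(X_\rho)]\,d\rho .
\end{equation}
\item (Hypercontractivity; see \cite[Theorem 5.8]{Ja}, combined with H\"older's inequality.) For measurable $g,h\ge0$,
\begin{equation}\label{e:hyper}
\E[g(X)h(X_\rho)]\le\|g(X)\|_{1+\rho}\,\|h(X)\|_{1+\rho}.
\end{equation}
\end{itemize}

\begin{lemma}\label{l:conc}
Let $V\subset\R^2$ be finite and let $X=f|_V$. Let $F:\R^V\to\R$ be a smooth function whose gradient is everywhere a probability vector, and regard $\mu=\nabla F(X)$ as a random probability measure on $V$. If $\E[\mu(Q)]\le w^{-1/2}$ for every tile $Q$, then
\[ \E\big[e^{F(X)/s}\big]\,\E\big[e^{-F(X)/s}\big]\le4 . \]
\end{lemma}

\begin{proof}
Since $F$ is Lipschitz, $F(X)$ has all exponential moments, and we may assume $\E F(X)=0$. Fix $\theta\in\R$, let $G=e^{\theta F(X)/2}$, and let $G_\rho,\mu_\rho$ be defined like $G,\mu$ with $X_\rho$ in place of $X$. Apply \eqref{e:interp} to $e^{\theta F/2}$, bounding $\kappa(x-y)$ by $1$ when the tiles of $x$ and $y$ are related by $\sim$, and by $\okappa(r)$ otherwise. As $\E[GG_\rho]\le\E[G^2]$, this gives
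\begin{equation}\label{e:var}
\Var\,G\le\frac{\theta^2}{4}\Big(\okappa(r)\,\E[G^2]+\int_0^1\sum_{Q\sim Q'}\E\big[G\mu(Q)\,G_\rho\mu_\rho(Q')\big]\,d\rho\Big).
\end{equation}
Put $p=1+\rho$. By \eqref{e:hyper} and $2ab\le a^2+b^2$, the sum is at most $9\sum_Q\|G\mu(Q)\|_p^2$. Since $\mu(Q)\le1$, H\"older's inequality gives
\[ \|G\mu(Q)\|_p^2\le\E[G^p\mu(Q)]^{2/p}\le\E[G^2\mu(Q)]\,\E[\mu(Q)]^{2/p-1}\le\E[G^2\mu(Q)]\,w^{-(1-\rho)/4}, \]
where we used $2/p-1\ge(1-\rho)/2$. Now $\sum_Q\mu(Q)=1$, so the integral in \eqref{e:var} is at most $36\,\E[G^2]/\log w$. Hence $\Var\,G\le\frac14\theta^2s^2\,\E[G^2]$. In terms of $M(\theta)=\E[e^{\theta F(X)}]$, this reads
\[ \big(1-\tfrac14\theta^2s^2\big)M(\theta)\le M(\theta/2)^2 . \]
We iterate from $\theta=\pm1/s$, as in \cite[Section 3.1]{Le}. Since $M(0)=1$ and $M'(0)=0$, we have $M(\theta/2^n)^{2^n}\to1$, and therefore
\[ M(\pm1/s)\le\prod_{j\ge0}\big(1-4^{-j-1}\big)^{-2^j}\le e^{2/3}<2 . \qedhere \]
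\end{proof}

\subsection{Stationarity spreads out the gradient}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
We may assume that $\calA$ is non-empty. Let $T=T_{\calA[w/2]}$ and $\Lambda=\Z^2\cap B(w/2)$, so that $|\Lambda|\ge w^2/4$. Define
\[ F(u)=\frac1{|\Lambda|}\sum_{z\in\Lambda}T\big(u(\cdot+z)\big). \]
The term indexed by $z$ is the threshold of $\calA[w/2]+z$. This family contains $\calA$ and is contained in $\calA[w]$, so
\begin{equation}\label{e:sandwich}
T_\calA\le F\le T_{\calA[w]} .
\end{equation}

To apply Lemma \ref{l:conc} we discretise. Let $I_nu$ be the piecewise bilinear interpolation of $u$ on $n^{-1}\Z^2$. Then $T(I_nu)$ is a function of finitely many values of $u$; it is non-decreasing and commutes with the addition of constants. Convolve it, in these finitely many variables, with a smooth probability density supported in the $\ell^\infty$-ball of radius $1/n$. The result $T_n$ is smooth and has the same two properties, so its gradient is a probability vector. Moreover $T_n(u)\to T(u)$ for every continuous $u$.

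Define $F_n$ like $F$, with $T_n$ in place of $T$, and let $\mu=\nabla F_n(f)$ and $m=\E[\nabla T_n(f)]$. Both are finitely supported probability measures on $n^{-1}\Z^2$. By stationarity, for every tile $Q$,
\[ \E[\mu(Q)]=\frac1{|\Lambda|}\sum_{z\in\Lambda}m(Q-z)\le\frac{r^2}{|\Lambda|}\le16w^{-2/3}\le w^{-1/2}, \]
because any point lies in $Q-z$ for only $r^2$ values of $z\in\Z^2$. So Lemma \ref{l:conc} applies to $F_n$, and Fatou's lemma yields $\E[e^{F(f)/s}]\,\E[e^{-F(f)/s}]\le4$. By Markov's inequality,
\[ \prob[F(f)>t]\;\prob[F(f)\le t-\eps]\le4e^{-\eps/s}, \]
and \eqref{e:sandwich} completes the proof.
\end{proof}

\section{Long paths pass through bottlenecks}\label{s:bottle}

In this section we prove Proposition \ref{p:rare}. Fix $\eps>0$, let $\eta\in(0,1)$ be a parameter, and set $k=10^9$. All that matters about $k$ is that it is an absolute constant.

\begin{definition}\label{d:bottle}
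A \emph{bottleneck of width $w$ at scale $R$} is a deterministic union $S$ of at most $k$ discs of radius $w$ such that, with probability at least $1-\eta/2$,
\begin{equation}\label{e:bottle}
\begin{gathered}
\text{every path in $\{f>-\eps\}\cap B(3R)$ with endpoints}\\
\text{at distance at least $R/4$ meets $S$.}
\end{gathered}
\end{equation}
\end{definition}

\subsection{Bottlenecks propagate to larger scales}

\begin{lemma}\label{l:cascade}
There is $w_0=w_0(\kappa,\eps,\eta)$ with the following property. If $j>i$, $R_i\ge w_0$, and $p_m\ge\eta$ for all $i<m<j$, then there is a bottleneck of width $R_i$ at scale $R_j$.
\end{lemma}

\begin{proof}
Put $w=R_i$ and argue by induction on $j$. For $j=i+1$ we simply cover $B(3R_j)=B(3000w)$ by at most $k$ discs of radius $w$. Suppose now that $S$ is a bottleneck of width $w$ at scale $R=R_j\ge1000w$ and that $p_j\ge\eta$. We construct one at scale $R'=1000R$.

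\smallskip
\textbf{Step 1. Two discs are joined.} With probability at least $\eta/2$, both \eqref{e:bottle} holds and some $\gamma\in\calD(R)$ lies in $\{f>2\eps\}$. Follow $\gamma$ from either endpoint until it is at distance $R/4$ from that endpoint. Both pieces meet $S$, so $\gamma$ visits two points of $S$ at distance at least $R/2$.

Cover $S$ by $9k$ discs of radius $w/2$. By the union bound, two of them, with centres $x,y\in B(3R+w/2)$ satisfying $|x-y|\ge R/2-w$, have the following property: the family $\calL$ of paths in $B(3R)$ from $B(x,w/2)$ to $B(y,w/2)$ satisfies
\[ \prob\big[\calL^{>2\eps}\big]\ge\frac{\eta}{162k^2}. \]
Let $v=y-x$, so that $R/3\le|v|\le7R$, and let $v^\perp$ be its rotation by $\pi/2$.

For $z\in\R^2$ and $e\in\{v,v^\perp\}$, a \emph{link from $z$ to $z+e$} is a path in $\{f<-\eps\}\cap B(z,7R)$ from $B(z,w)$ to $B(z+e,w)$. Every path of $\calL[w/2]$ joins $B(x,w)$ to $B(y,w)$ inside $B(x,7R)$. So by Proposition \ref{p:sharp}, and by invariance under translations, rotation by $\pi/2$ and $f\to-f$, any given link is absent with probability at most
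\[ 648k^2\eta^{-1}e^{-\eps/s(w/2)} . \]
We choose $w_0\ge2^{25}$ so that this is at most $\eta/(4k)$ for all $w\ge w_0$.

\smallskip
\textbf{Step 2. The links form a grid.} Let
\[ Z=(\Z v+\Z v^\perp)\cap B(5R')\qquad\text{and}\qquad S'=\bigcup_{z\in Z}B(z,w). \]
The points of $Z$ are $R/3$-separated, so $|Z|\le30001^2\le k$ by comparing areas. With probability at least $1-\eta/2$, there is a link from each $z\in Z$ to each of $z+v$ and $z+v^\perp$. We show that on this event $S'$ satisfies \eqref{e:bottle} at scale $R'$.

Let $\gamma$ be a path in $\{f>-\eps\}\cap B(3R')$ with endpoints at distance at least $250R$. Use orthonormal coordinates with axes along $v$ and $v^\perp$. One coordinate, say the first, differs by more than $100R$ between the endpoints. Since $|v|\le7R$, there is a vertical line $L$ of the lattice $\Z v+\Z v^\perp$ that separates the endpoints and is at distance more than $7R$ from both. As $L$ meets $B(3R')$, the points of $Z\cap L$ extend beyond the heights $\pm(4R'-7R)$.

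Concatenate the links between consecutive points of $Z\cap L$, joining them by segments inside the discs $B(z,w)$. This gives a path $\Gamma\subset\{f<-\eps\}\cup S'$ that stays within $7R$ of $L$ and crosses the horizontal strip of heights $[-3R',3R']$. The path $\gamma$ stays in that strip and crosses the $7R$-neighbourhood of $L$. By (T1) the two paths meet, and since $f>-\eps$ on $\gamma$ they can only meet in $S'$.
\end{proof}

\subsection{Bottlenecks of fixed width cannot persist}

\begin{lemma}\label{l:liminf}
We have $\liminf_{j\to\infty}p_j=0$.
\end{lemma}

\begin{proof}
Suppose not, and take $\eta\in(0,1)$ with $p_j\ge\eta$ for all large $j$. By Lemma \ref{l:cascade} there is a fixed $w$ such that, for all large $j$, there is a bottleneck $S$ of width $w$ at scale $R=R_j$. All limits below are as $j\to\infty$.

\smallskip
\textbf{Step 1. Crossing a rectangle slightly longer than a square.} As $f$ is uniformly continuous on $B(w)$, we can cut $B(w)$ into finitely many convex cells so small that, with probability at least $1-1/(8k)$, the oscillation of $f$ on every cell is at most $\eps/2$. By stationarity, $S$ is then covered by at most $N$ convex cells, with $N$ \emph{independent of $j$}, such that with probability at least $7/8$ the oscillation of $f$ on each of them is at most $\eps/2$.

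Let $d=R/(10N)$, so that $d\to\infty$, and consider the $N+1$ squares
\[ [10md,\,10md+R]\times[0,R],\qquad m=0,\dots,N . \]
By \eqref{e:dual}, each has a left-right crossing in $\{f>-\eps/4\}$ with probability at least $1/2$. By Proposition \ref{p:sharp}, with probability tending to $1$, for every $m$ some translate of the $m$-th square by a vector of length at most $d$ has a left-right crossing $\gamma_m\subset\{f>-\eps/2\}$. These paths lie in $B(3R)$ and in the strip $\R\times[-d,R+d]$.

For large $j$, this event, the oscillation bound and \eqref{e:bottle} hold together with probability at least $1/4$. Then each $\gamma_m$ meets $S$, so two of them, $\gamma_m$ and $\gamma_n$ with $m<n$, meet the same cell. A segment joining them in that cell lies in $\{f>-\eps\}$ and in the strip. Now $\gamma_m$ starts at abscissa at most $10md+d$, and $\gamma_n$ ends at abscissa at least $10md+R+9d$. A union bound over $m$ therefore gives
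\[ \prob[\Cross_\eps(R+8d,R+2d)]\ge\frac1{4N}. \]
Every path of $\calH(R+8d,R+2d)[d]$ contains a left-right crossing of $[d,R+7d]\times[-d,R+3d]$. So, writing $b=R+4d\le2R$, a second application of Proposition \ref{p:sharp} gives
\begin{equation}\label{e:long}
\prob[\Cross_{2\eps}(b+2d,b)]\to1 .
\end{equation}

\textbf{Step 2. Gluing.} Consider the rectangles $[2md,2md+b+2d]\times[0,b]$ for $0\le m\le30000N$. Consecutive ones overlap in a square of side $b$. By \eqref{e:long}, rotation invariance and the union bound, with probability tending to $1$ the set $\{f>-2\eps\}$ crosses all the rectangles horizontally and all the squares vertically. Hence by (T1),
\[ \prob[\Cross_{2\eps}(6000R,2R)]\to1 . \]
Cut the square $[-3000R,3000R]^2$ into $3000$ horizontal strips of width $2R$, and also into $3000$ vertical ones. With probability tending to $1$, all of them are crossed lengthwise in $\{f>-2\eps\}$. Any path of $\calD(R_{j+1})$ crosses one of these strips widthwise, so by (T1) it cannot then lie in $\{f<-2\eps\}$. Thus $p_{j+1}=\prob[\calD(R_{j+1})^{<-2\eps}]\to0$, a contradiction.
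\end{proof}

\subsection{From a subsequence to all scales}

\begin{proof}[Proof of Proposition \ref{p:rare}]
Let $\eta\in(0,1)$. By Lemma \ref{l:liminf} there is $i_0$ with $R_{i_0}\ge w_0$ and $p_{i_0}<\eta$. Given $j>i_0$, let $i$ be the largest index below $j$ with $p_i<\eta$. Lemma \ref{l:cascade} provides a bottleneck of width $R_i$ at scale $R_j$. A path of $\calD(R_j)$ that meets one of its discs $B(z,R_i)$ contains a path of $\calD(R_i)+z$. Therefore
\[ p_j\le\eta/2+kp_i\le(k+1)\eta . \]
Since $k$ is an absolute constant and $\eta$ is arbitrary, $p_j\to0$.
\end{proof}

\end{document}
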